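# Slope gap distributions of arbitrary orbit closures: finitely many analytic pieces and a tail that detects rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uyanik and Work proved that the slope gap distribution of a Veech surface is piecewise real analytic. We prove this for every $\mathrm{GL}_2^+(\mathbb R)$-orbit closure of translation surfaces, with finitely many breakpoints, all in the field of definition. We also show that the density is asymptotic to a positive multiple of $t^{-r-2}$, where $r$ is the rank. For the Masur–Veech measure on any component of any stratum, the density is not real analytic. This answers a question of Athreya, Chaika and Lelièvre.

## 1. Introduction

Let $X$ be a translation surface of area one and genus $g\ge2$, with set of zeros $\Sigma$. List the distinct slopes in $[0,1]$ of the saddle connections whose holonomy $(x,y)$ has $0<x\le R$. Multiply the gaps between consecutive slopes by $R^2$.

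Let $\mathcal M$ be a $\mathrm{GL}_2^+(\mathbb R)$-orbit closure, and let $\mu$ be the affine probability measure on its area-one locus. For $\mu$-almost every $X$, the distribution of the renormalized gaps converges as $R\to\infty$ to a law depending only on $\mathcal M$ (see §2). We call it the *gap distribution of $\mathcal M$*. Veech surfaces correspond to closed orbits, and generic surfaces to components of strata.

### Previous results

Following work on the torus [AC14] and the golden L [ACL], Uyanik and Work [UW] computed the gap distribution of the octagon. They also proved piecewise real analyticity for all Veech surfaces. Kumanduri, Sanchez and Wang [KSW] showed that for Veech surfaces there are finitely many pieces, and that the tail lies between two constant multiples of $t^{-2}$. Osman, Southerland and Wang [OSW] gave a rate of convergence in the same setting.

Beyond closed orbits, Athreya and Chaika [AC12] proved existence for generic surfaces. Sanchez [Sa] computed the distribution for doubled slit tori. Piecewise analyticity for $\mathcal H(2)$ follows from Work's transversal [Wo]; see [FS, §1.2].

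The best general regularity result I know is due to Fu and Sanchez [FS]: the distribution function is absolutely continuous, and Lipschitz away from $0$. They prove this for strata, and for other orbit closures under an equidistribution hypothesis. They also report recent work showing that the generic distribution in genus two is not exponential.

Athreya, Chaika and Lelièvre [ACL] asked whether the gap distribution of a Masur–Veech generic surface is real analytic.

### New results

**Theorem.** *Let $\mathcal M$ be any orbit closure, with rank $r$ and field of definition $\Bbbk$. Its gap distribution has a density $f$ with the following properties.*

**(A)** *There is a finite set $T\subset\Bbbk$ such that $f$ is real analytic on $(0,\infty)\setminus T$. On each component of this set, $f$ is obtained from the functions $|t-a|^{\pm1/2}$, $a\in T$, by finitely many linear combinations, products and integrations.*

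**(B)** *For large $t$ there is a convergent expansion*
$$f(t)=t^{-r-2}\,(c_0+c_1t^{-1}+c_2t^{-2}+\cdots),\qquad c_0>0 .$$

**(C)** *If $\mathcal M$ is a component of a stratum, then $f$ fails to be real analytic at some rational point $t\ge4$.*

Thus a generic surface of genus $g$ has a finite, nonempty set of rational breakpoints, and its proportion of gaps exceeding $t$ is asymptotic to $Ct^{-g-1}$. For every orbit closure, the gap distribution determines the rank and is not exponential. For Veech surfaces of area one, the theorem places the breakpoints in the trace field, and it sharpens the tail bounds of [KSW] to a full expansion.

The proof cuts $\mathcal M$ into finitely many polyhedral cones on which the relevant shortest saddle connection is an edge of a fixed triangulation (§§3–5). The problem then becomes one about volumes of polyhedra cut by a quadric (§§6–8).

## 2. Reduction to a volume

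By [EMi, EMM], in period coordinates $\mathcal M$ is locally a finite union of *branches* $V\otimes\mathbb R^2$, where $V\subset H^1(X,\Sigma;\mathbb R)$ has dimension $d=\dim_{\mathbb C}\mathcal M$. We call a point *smooth* if it lies on only one branch.

Each $V$ is defined over the real number field $\Bbbk$, which is $\mathbb Q$ for strata and the trace field for closed orbits [W14]. The image of $V$ in $H^1(X;\mathbb R)$ is symplectic [AEM], of dimension $2r$ by definition. For strata, $r=g$.

Extend $\mu$ to a measure $\hat\mu$ on $\mathcal M$, homogeneous under scaling, with $\hat\mu(\text{area}\le A)=A^d$. It is a Lebesgue measure on each branch.

Let $Z(X)\subset\mathbb R$ be the set of slopes of saddle connections with $0<x\le1$. The matrix $h_s=\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$ translates $Z(X)$ by $-s$, so $Z$ is a stationary point process under $\mu$. Define
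$$\nu(B)=\int\#\{s<s'\text{ consecutive in }Z(X):\ s\in[0,1),\ s'-s\in B\}\,d\mu(X).$$
Its total mass $c$ is positive and finite [EMa]. The gap distribution is $\nu/c$. This is also the Palm law that [FS] identifies with the limiting law of angle gaps. For completeness we recall the standard argument for slopes.

**Proposition 2.1.** *For $\mu$-almost every $X$, the distribution of the renormalized slope gaps converges to $\nu/c$.*

*Proof.* Put $a_R=\operatorname{diag}(R^{-1},R)$. For fixed $X$ and $t>0$, only countably many $a_RX$ have two slopes differing by exactly $t$. By Fubini's theorem, $\nu$ has no atoms.

For smooth compactly supported $\varphi$, the spectral gap [AG] shows that $\int_0^1\varphi(a_Rh_sX)\,ds-\int\varphi\,d\mu$ has $L^2$ norm $O(R^{-\delta})$ for some $\delta>0$. Borel–Cantelli along geometric sequences, together with uniform continuity, shows that these arcs equidistribute for almost every $X$.

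For $0<b\le\infty$, let $\Phi_b(Y)$ count the points of $Z(Y)\cap[0,1)$ followed by a gap at most $b$. At almost every $Y$, parallel saddle connections remain parallel under small deformations in $\mathcal M$. Hence $\Phi_b$ is continuous almost everywhere. It is uniformly integrable along the arcs by [EMa, Theorems 5.1 and 5.2]. Therefore $\int_0^1\Phi_b(a_Rh_sX)\,ds\to\nu((0,b])$.

Multiplied by $R^2$, this integral counts the renormalized gaps of size at most $b$. The error comes from slopes within $O(R^{-2})$ of $0$ or $1$, and is $o(R^2)$ by [EMa, Theorem 5.1]. ∎

Set
$$\ell(X)=\min\{x+y:\ (x,y)\text{ is a saddle connection holonomy with }x,y>0\}.$$
An element of $\mathrm{SL}_2(\mathbb R)$ maps $\{0<x\le1,\ 0<y<tx\}$ onto $\{x,y>0,\ x+y\le\sqrt t\}$. Consequently
$$E(t):=\mu\big(Z\cap(0,t)=\emptyset\big)=\mu(\ell>\sqrt t).$$
In particular $Z\neq\emptyset$ almost surely. Stationarity gives the Palm–Khinchin formula $E(t)=\int(u-t)_+\,d\nu(u)$, so $\nu=E''$ as distributions.

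Define
$$W(A)=\hat\mu\{\ell\ge1,\ \text{area}\le A\}=d\int_0^AE(1/a)\,a^{d-1}\,da .$$
Then
$$E(t)=\tfrac1d\,t^{d-1}W'(1/t),\qquad \nu=E''. \tag{1}$$
Since $\nu$ has no atoms, it suffices to study $W$.

## 3. Balanced triangulations

We adapt to translation surfaces the planar triangular-distance Delaunay triangulation of Chew [Ch], and its description by nearest neighbours in cones [BGHI]. For the Euclidean and $L^\infty$ analogues on translation surfaces, see [MS, Zy].

Put
$$\lambda_1=x+y,\qquad\lambda_2=-x,\qquad\lambda_3=-y,\qquad |v|=\max_i|\lambda_i(v)|.$$
The word *norm* refers to $|\cdot|$. It is within a factor $\sqrt2$ of Euclidean length.

Suppose no $\lambda_i(v)$ vanishes. Since $\sum\lambda_i=0$, exactly one of $\pm v$ has one positive and two negative $\lambda$-coordinates. Call this the *forward* orientation, and call the index $i$ of the positive coordinate the *colour* of $v$. Then $|v|=|\lambda_i(v)|$. Colour 1 means positive slope.

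A surface is *generic* if no $\lambda_i$ vanishes on any saddle connection. Almost every point of each branch of $\mathcal M$ is generic.

For a segment or triangle $S$ in the plane, let
$$D(S)=\{z:\lambda_i(z)<\max\nolimits_S\lambda_i\ \text{ for }i=1,2,3\}.$$
This is an open right isosceles triangle. Its *size* is the length of its legs, which is also its diameter in our norm. Its *side $i$* is the side on which $\lambda_i$ is maximal. If $e$ runs forward from $p$ to $q$ and has colour $i$, then $D(e)$ has size $|e|$, the point $q$ lies on side $i$, and $p$ is the opposite corner.

Let $X$ be generic, with total cone angle $2\pi n$. The forward directions at the zeros form $3n$ open sectors, $n$ of each colour. A *minimizer* is a saddle connection $e$ of least norm in its sector. Equivalently, the chart along $e$ extends to a local translation $D(e)\to X\setminus\Sigma$.

This map extends continuously to $\overline{D(e)}$. By genericity no closed side contains two singular points. So the endpoints of $e$ are the only singular points of $\overline{D(e)}$. In particular, each sector has exactly one minimizer.

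Call a triangle *balanced* if its vertices can be labelled $p_1,p_2,p_3$ so that $p_i$ is the unique maximum of $\lambda_i$. Then $p_i$ is interior to side $i$ of the circumscribed triangle $D$, and $p_1,p_2,p_3$ are in counterclockwise order.

**Proposition 3.1.** *The minimizers of a generic surface form a triangulation. It is the unique triangulation by saddle connections in which every triangle is balanced.*

*Proof.* Suppose two minimizers $e,e'$ cross at an interior point $z$, and develop both from $z$. By convexity, an endpoint of $e'$ in $\overline{D(e)}$ would be a third singular point there. So the endpoints of each segment lie outside the closed triangle of the other.

Write $D(e)=\{\lambda_i<c_i\}$ and $D(e')=\{\lambda_i<c_i'\}$. After exchanging $e$ and $e'$ if necessary, at most one index satisfies $c'_i<c_i$. Both endpoints of $e$ must then satisfy $\lambda_i>c_i'$ for this index. So does $z$, contradicting $z\in D(e')$.

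The $3n$ minimizers therefore have disjoint interiors. Any such family extends to a triangulation, and every triangulation with vertex set $\Sigma$ has $3n$ edges. Hence the minimizers already form a triangulation.

In each triangle, the vertex opposite a side $e$ lies outside $\overline{D(e)}$, by the same convexity argument. It is thus the unique maximum of some $\lambda_i$. So the triangle is balanced.

For uniqueness, consider a balanced triangle $\Theta$ and its side $e=p_ip_j$. The part of $D(\Theta)$ beyond $e$ is the triangle spanned by $p_i$, $p_j$ and the corner $z_0$ where sides $i$ and $j$ meet. For the third index $k$ we have $\lambda_k(z_0)<\lambda_k(p_i)$. Therefore
$$\text{the part of }D(\Theta)\text{ beyond }e\text{ lies in }D(e). \tag{2}$$

Now take any balanced triangulation, and one of its triangles $\Theta_0$. Suppose a segment from an interior point of $\Theta_0$ first meets $\Sigma$ at a developed point $z\in D(\Theta_0)$. Let it pass through the triangles $\Theta_0,\dots,\Theta_m$. By (2), $z\in D(\Theta_l)$ implies $z\in D(\Theta_{l+1})$. But $z$ is a vertex of $\Theta_m$, so it lies on $\partial D(\Theta_m)$, a contradiction.

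Thus $D(\Theta_0)$ immerses in $X\setminus\Sigma$, and every edge is a minimizer. ∎

Let $\tau$ be the combinatorial type of such a triangulation, including its colours and forward orientations. There are finitely many types in a given stratum. Let $\mathcal K_\tau$ be the set of $\mathbb R^2$-valued cocycles $\omega$ on $\tau$ for which each $\lambda_i(\omega(e))$ has the prescribed sign. This is an open rational polyhedral cone whose closure contains no line.

Each point of $\mathcal K_\tau$ defines a surface in the stratum, glued from balanced triangles. Its area is a rational quadratic form $Q(\omega)$, the cup product of the two components of $\omega$. At generic points, Proposition 3.1 gives
$$\ell=\min\{\lambda_1(\omega(e)):e\text{ has colour }1\}. \tag{3}$$

The preimage of $\mathcal M$ in $\mathcal K_\tau$ is closed and locally a finite union of subspaces. By convexity and analytic continuation, it is a locally finite union of sets $(V\otimes\mathbb R^2)\cap\mathcal K_\tau$. We call these sets *cells*.

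## 4. Thin cylinders

Cylinders are open and maximal. A cylinder is *thin* if its modulus, the height divided by the circumference, is at least $100$. Distinct thin cylinders are disjoint, because when two cylinders cross, the circumference of each is at least the height of the other.

From now on, *edges* are those of Proposition 3.1. The next lemma is an analogue of the Masur–Smillie description of long Delaunay edges [MS].

**Lemma 4.1.** *Let $e$ be an edge of a generic surface $X$.*

*(a) Suppose $e$ meets a thin cylinder $C$ whose core holonomy $v$ has colour $i$. Then $|e|\ge50|v|$ and $|\lambda_i(e)|\le|v|$. The edge consists of one passage across $C$ and two end segments of norm at most $|v|$. It makes no other passage across any thin cylinder.*

*(b) Let $0<\delta\le1/500$. If $X\setminus\Sigma$ contains no embedded Euclidean disc of radius $\delta|e|$, then $e$ crosses a cylinder of modulus at least $1/(5\delta)$.*

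*Proof.* Write $D=D(e)$, and let $v$ have colour $i$, with $|v|<|e|$. The longest chord of $D$ parallel to $v$ starts at the corner opposite side $i$ and has norm $|e|$. By similarity, a parallel chord of norm at most $|v|$ cuts off a *cap* at one of the two ends of side $i$. This cap lies in the homothetic copy of $\overline D$ of size $|v|$ at that corner.

Suppose a cylinder with core holonomy $v$ develops to a strip meeting $D$. Each boundary line of the strip carries a $v$-periodic set of singular points. So it meets $D$ in a chord of norm at most $|v|$, if it meets $D$ at all.

(a) The boundary lines of the strip crossed by $e$ are at distance at least $50|v|$ in our norm. Hence $|e|\ge50|v|$, and the two lines cut off caps at different corners. The two end segments of $e$ lie in these caps. On both caps, $\lambda_i$ is within $|v|$ of its maximum on $\overline D$. This gives the stated bounds.

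A second passage, across a thin cylinder with core holonomy $v'$, would lie in an end segment. This would give $50|v'|\le|v|$ and, symmetrically, $50|v|\le|v'|$, which is impossible.

(b) The inradius of $D$ exceeds $|e|/4$. By hypothesis, two distinct points $z,z+u$ within distance $\delta|e|$ of the incentre have the same image in $X$. The immersion is then invariant under translation by $u$ on the convex set $D\cap(D-u)$.

It follows that every line parallel to $u$ and within distance $|e|/5$ of the incentre closes up in $X$. We obtain a cylinder of circumference at most $2\delta|e|$ and height at least $2|e|/5$.

Its strip contains the incentre, so the parts of $\overline D$ outside the strip are caps. The endpoints of $e$ are singular, so they lie in these caps. They are too far apart to lie in the same cap. Hence $e$ crosses the cylinder. ∎

## 5. There are finitely many cells

**Proposition 5.1.** *Every orbit closure has finitely many cells.*

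For strata this is immediate, because $V$ is the whole cohomology group. In general we use three known results. Cylinders are *$\mathcal M$-parallel* if they remain parallel under all small deformations in $\mathcal M$.

**Cylinder deformation** [W15, Theorem 5.1]. Stretching all cylinders of an equivalence class of $\mathcal M$-parallel horizontal cylinders vertically, by a common factor, keeps the surface in $\mathcal M$.

**Cylinder finiteness** [MW, Theorem 1.4]. The ratios of circumferences of $\mathcal M$-parallel cylinders on surfaces in $\mathcal M$ form a finite set.

**The boundary theorem** [MW; CW, Theorem 1.2 and §2]. Let $X_n\in\mathcal M$ be smooth points with branches $V_n\otimes\mathbb R^2$. Suppose they have bounded area and contain embedded Euclidean discs of a fixed radius. A subsequence converges in the WYSIWYG partial compactification to a nonempty, possibly disconnected, finite-area surface $(X_\infty,\omega_\infty,\Sigma_\infty)$. There are collapse maps $f_n$ from $X_n$ to $X_\infty$, with some marked points identified, under which the flat structures converge away from $\Sigma_\infty$. The maps $f_n^*$ are injective on relative cohomology, and along a subsequence
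$$f_n^*[\omega_\infty]\in V_n\otimes\mathbb R^2. \tag{4}$$

Indeed, the cited theorem identifies $(V_n\otimes\mathbb R^2)\cap\operatorname{im}f_n^*$ with a branch of the boundary at $X_\infty$, and this branch is a linear space containing $[\omega_\infty]$. If the limit lies in the original stratum, (4) follows from local finiteness of branches.

For a core curve $\gamma$, let $\gamma^*\in H^1(X,\Sigma;\mathbb Z)$ be the class that counts signed crossings of $\gamma$.

**Lemma 5.2.** *Suppose smooth points $X_n\in\mathcal M$ have cylinders whose moduli tend to infinity. Along a subsequence, $V_n$ contains a nonzero class $\sum h_j\gamma_j^*$, where the $\gamma_j$ are cores of parallel thin cylinders on $X_n$.*

*Proof.* Let $\mathcal C_n$ be the $\mathcal M$-parallel class of the given cylinder, rotated to be horizontal. Its circumferences are uniformly comparable, so its tallest cylinder also has modulus tending to infinity.

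Stretch $\mathcal C_n$ until it occupies a proportion at least $1-1/n$ of the area. The result is a smooth point for all but a discrete set of stretch factors, and we avoid that set. Then apply a diagonal matrix that gives the tallest cylinder height and circumference $1$. These operations preserve $V_n$ under parallel transport, and the boundary theorem applies to the new surfaces.

Pass to a subsequence along which all heights and circumferences converge. The cylinders with positive limiting heights $h_j$ converge to horizontal cylinders. These fill $X_\infty$, since the remaining area tends to zero. Thus $[\operatorname{Im}\omega_\infty]=\sum h_j\gamma_j^*$, and (4) puts the corresponding class in $V_n$.

On the original $X_n$, these cylinders have heights and circumferences comparable to those of the tallest one. So they are thin for large $n$. ∎

*Proof of Proposition 5.1.* Suppose some $\mathcal K_\tau$ contains infinitely many cells, with distinct spaces $V_n$. The function $|\omega(e)|$ is linear on $\overline{\mathcal K_\tau}$. Hence
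$$\{\omega\in(V_n\otimes\mathbb R^2)\cap\overline{\mathcal K_\tau}:\ |\omega(e)|\ge1\text{ for all edges }e\}$$
is a polyhedron of full dimension in $V_n\otimes\mathbb R^2$ that contains no line. Choose a vertex $\omega_n$ of it.

The constraints active at $\omega_n$ have the form $|\omega_n(e)|=1$ or $\lambda_i(\omega_n(e))=0$. We may assume that the same constraints are active for all $n$. Since $\omega_n$ is a vertex,
$$\text{no nonzero }\xi\in V_n\otimes\mathbb R^2\text{ is killed by the linear parts of all active constraints.} \tag{5}$$

Choose a generic smooth point $X_n$ of the polyhedron whose edge vectors are within $1/n$ of those of $\omega_n$. All saddle connections of $X_n$ have norm at least $1$, because its edges are the minimizers. Put $R_n=\max_e|\omega_n(e)|$. After passing to a subsequence, one of three cases holds.

*Case 1: the $X_n$ have cylinders whose moduli tend to infinity.* Take $\eta=\sum h_j\gamma_j^*\in V_n$ from Lemma 5.2. Let $i$ be the common colour of the cores, choose $0\ne u\in\ker\lambda_i$, and put $\xi=\eta\otimes u$.

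If $e$ crosses none of these cylinders, then $\xi(e)=0$. If it crosses one, Lemma 4.1(a) gives $|\lambda_k(e)|\ge49$ on $X_n$ for both $k\ne i$. The only constraint at $e$ that can be active is then $\lambda_i=0$, and $\lambda_i(\xi(e))=0$. This contradicts (5).

*Case 2: the moduli are bounded and $R_n\to\infty$.* The surfaces $X_n/R_n$ have bounded edges and bounded area. Lemma 4.1(b), applied to a longest edge, shows that they contain embedded discs of a fixed radius. Let $\xi=f_n^*[\omega_\infty]\neq0$ be as in (4).

An edge $e$ has bounded length on $X_n/R_n$, and the flat structures converge outside arbitrarily small contractible neighbourhoods of the marked points. So, along a subsequence, $f_n(e)$ is homologous to a fixed sum of saddle connections of $X_\infty$. These lie in the limiting direction of $e$, and their total length is at most the limiting length of $e$.

If $|\omega_n(e)|=1$, the limiting length is zero, so $\xi(e)=0$. If $\lambda_i(\omega_n(e))=0$, the limiting direction is $\ker\lambda_i$, so $\lambda_i(\xi(e))=0$. This again contradicts (5).

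*Case 3: $R_n$ is bounded.* A subsequence of $X_n$ converges in the stratum. Near the limit, $\mathcal M$ has finitely many branches, and saddle connections of bounded length represent finitely many homology classes. So $V_n$ takes only finitely many values in the edge coordinates of $\tau$, a contradiction. ∎

To each cell associate the polyhedron
$$P=\{\omega\in(V\otimes\mathbb R^2)\cap\overline{\mathcal K_\tau}:\ \lambda_1(\omega(e))\ge1\text{ for all edges of colour }1\}.$$
It has dimension $2d$, contains no line, and is defined over $\Bbbk$. Moreover $Q\ge0$ on $P$.

A generic surface $X$ of type $\tau$ has $|\operatorname{Aut}\tau|/|\operatorname{Aut}X|$ preimages in $\mathcal K_\tau$, and none in the other cones. By ergodicity, $|\operatorname{Aut}X|$ is almost everywhere constant. So (3) gives a finite sum
$$W(A)=\sum_P c_P\operatorname{vol}\big(P\cap\{Q\le A\}\big),\qquad c_P>0. \tag{6}$$
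Every term is finite, because $W(A)\le A^d$.

## 6. Polyhedra cut by a quadric: proof of (A)

Let $T\subset\mathbb R$ be finite. On an interval disjoint from $T$, let $\mathcal I_T$ be the smallest real algebra of functions that contains $1$ and the functions $|A-a|^{\pm1/2}$, $a\in T$, and is closed under taking primitives. Its elements are real analytic, and it is closed under differentiation.

**Lemma 6.1.** *Let $P$ be a polyhedron containing no line and $Q$ a quadratic polynomial, both defined over a field $\Bbbk\subset\mathbb R$. Suppose $w(A)=\operatorname{vol}(P\cap\{Q\le A\})$ is finite for every $A$. Then there is a finite set $T\subset\Bbbk$ such that $w\in\mathcal I_T$ on each component of $\mathbb R\setminus T$.*

We apply the divergence theorem face by face, in the spirit of Lasserre [La]. The corresponding volumes on proper faces can be infinite, so we truncate first.

*Proof.* **Step 1: a differential system.** Choose a linear form $L$ over $\Bbbk$ that is proper and bounded below on $P$. For large $M$, the polytopes $P_M=P\cap\{L\le M\}$ have a fixed combinatorial type. The affine hull of each face $F$ has the form $x_0+Mx_1+U$, where $x_0$, $x_1$ and the subspace $U$ are defined over $\Bbbk$.

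Let $w_F(A)$ be the $\dim F$-dimensional volume of $F\cap\{Q\le A\}$. The critical points of $Q$ on the affine hull solve a linear system whose right side is affine in $M$. So one of two alternatives holds for all large $M$.

1. There is a critical point $x_F$, which we can choose affine in $M$ over $\Bbbk$. Its critical value $a_F$ lies in $\Bbbk[M]$. The vector field $\xi=x-x_F$ has divergence $\dim F$ and satisfies $\xi Q=2(Q-a_F)$.

2. There is no critical point. Then some fixed vector in the kernel of the Hessian of $Q|_U$, divided by a nonzero affine function of $M$, is a constant field $\xi$ with $\xi Q=1$.

In both cases the outward normal component of $\xi$ on a facet $F'$ of $F$ is a constant $c_{FF'}$. This constant is a real rational function of $M$ and is $O(M)$.

Apply the divergence theorem on $F$ to $\varphi(Q)\xi$ for test functions $\varphi$, and integrate once in $A$. In the two cases we obtain, as distributions,
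$$(\dim F)\,w_F-2(A-a_F)\,w_F'=\sum_{F'}c_{FF'}w_{F'},\qquad\text{respectively}\qquad -w_F'=\sum_{F'}c_{FF'}w_{F'} .$$

Let $T\subset\Bbbk$ be the set of those $a_F$ that are independent of $M$. The other $a_F$ tend to infinity in absolute value. Fix a compact interval $I$ disjoint from $T$. Put $\varepsilon=1/M$ and $Y_F=M^{2\operatorname{codim}F}w_F$. On $I$ the equations become
$$Y'=\Omega(A,\varepsilon)\,Y,$$
with $\Omega$ analytic near $I\times\{0\}$.

The Taylor coefficients of $\Omega$ in $\varepsilon$ are rational functions of $A$ with poles in $T$. The matrix $\Omega(A,0)$ is diagonal, with entries $0$ or $\dim F/(2(A-a))$, $a\in T$. The fundamental matrix normalized at a point of $I$ is therefore analytic near $I\times\{0\}$. By variation of constants and induction, its Taylor coefficients in $\varepsilon$ lie in $\mathcal I_T$.

**Step 2: removing the truncation.** The function $w_{P_M}$ is a linear combination of the entries of one row of this fundamental matrix. Among those entries choose a maximal family $\phi_1,\dots,\phi_p$ whose Wronskian in $A$ is not identically zero in $(A,\varepsilon)$. For small $\varepsilon\ne0$, the functions $\phi_i(\cdot,\varepsilon)$ form a basis of the span of the row.

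Suppose the $\phi_i(\cdot,0)$ are linearly dependent. Make a constant invertible change of basis so that $\phi_1(\cdot,0)=0$, and replace $\phi_1$ by $\phi_1/\varepsilon$. This preserves analyticity and the span for $\varepsilon\ne0$, and the Taylor coefficients still lie in $\mathcal I_T$. It lowers the order of the Wronskian in $\varepsilon$ by one. So after finitely many steps the $\phi_i(\cdot,0)$ are independent.

Choose $A_1,\dots,A_p\in I$ with $\det(\phi_i(A_j,0))\ne0$, and write
$$w_{P_M}=\sum_i b_i(M)\,\phi_i(\cdot,1/M).$$
By monotone convergence, $w_{P_M}\to w$ pointwise, and $w$ is finite. Evaluating at the $A_j$ shows that each $b_i(M)$ converges. Hence $w|_I$ is a linear combination of the $\phi_i(\cdot,0)$, and lies in $\mathcal I_T$. Since $I$ was arbitrary, the lemma follows by analytic continuation. ∎

Apply the lemma to each term of (6). This gives a finite set $T_0\subset\Bbbk$ with $W\in\mathcal I_{T_0}$ away from $T_0$. The substitution $A=1/t$ carries $\mathcal I_{T_0}$ into $\mathcal I_T$, where
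$$T=\{0\}\cup\{1/a:\ 0\neq a\in T_0\}.$$
Since $\nu$ has no atoms, (1) proves (A). ∎

## 7. The tail: proof of (B)

### 7.1. Surfaces of small area with $\ell\ge1$

Call an edge *long* if it crosses a thin cylinder, and *short* otherwise.

**Lemma 7.1.** *There is $A_0>0$ with the following property. Let $X$ be generic, with $\ell(X)\ge1$ and area $A\le A_0$. Let $C_j$ be its thin cylinders, with core holonomies $v_j$ of colours $i_j$.*

*(a) Every edge of colour 1 is long. Each $i_j$ is 2 or 3, and each $C_j$ is crossed by an edge of colour 1.*

*(b) We have $|v_j|\le2A$, and every short edge has norm at most $12A$.*

*Proof.* (a) Edges of colour 1 have norm at least $1$. For $A_0<\pi/500^2$ they are long, by Lemma 4.1(b).

Next, $|v_j|^2\le A/50$, so $|v_j|<1/6$. The boundary saddle connections of $C_j$ therefore cannot have colour 1, and $v_j$ has negative slope. At a zero on the lower left boundary of $C_j$, an entire sector of colour 1 points into $C_j$. The minimizer of this sector crosses $C_j$.

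(b) Let $u_j\in\{(1,0),(0,1)\}$ satisfy $\lambda_{i_j}(u_j)=0$. Write the passage of a colour 1 edge across $C_j$ as $Hu_j+\sigma v_j$. Lemma 4.1(a) gives $|\sigma|\le1$ and $H\ge1-3|v_j|\ge1/2$. The area of $C_j$ is $H|v_j|$, so $|v_j|\le2A$.

By Lemma 4.1(a) and parity, a triangle has either no long side, or exactly two long sides that cross the same $C_j$. In the second case, the boundary of $C_j$ nearer to the short side meets the triangle in a chord of norm at most $|v_j|$. Adding the two end segments shows that the short side has norm at most $3|v_j|\le6A$.

All short edges have negative slope. For them, the form $\chi=x-y$ satisfies $|e|\le|\chi(e)|\le2|e|$. In a balanced triangle with three short sides we have $\chi(p_2)<\chi(p_1)<\chi(p_3)$. So $p_2p_3$ is the unique side maximizing $|\chi|$, and the triangle lies to its upper right.

Take a short edge maximizing $|\chi|$ among all short edges of $X$. The triangle to its lower left cannot have three short sides. So this edge has norm at most $6A$, and the maximum of $|\chi|$ is at most $12A$. ∎

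Fix a polyhedron $P$ in (6), and consider a generic point of $P$ with area at most $A_0$. Let $\gamma_j$ be the core of $C_j$, oriented so that $u_j$ crosses it positively. Edges of colour 1 then also cross it positively. Call $\pi=\{(\gamma_j^*,u_j)\}$ the *pattern* of the point.

The cocycles $\gamma_j^*$ take values in $\{0,\pm1\}$ and have disjoint supports. So there are finitely many patterns. For each of them define
$$\psi_\pi(\omega)=\sum_{e\text{ short}}|\omega(e)|+\sum_j\ \sum_{\gamma_j^*(e)\ne0}|\lambda_{i_j}(\omega(e))| .$$
This function is linear and nonnegative on $\overline{\mathcal K_\tau}$. By Lemmas 4.1 and 7.1 there is a constant $K$ such that $\psi_\pi\le KQ$ at points with pattern $\pi$.

We claim that the face $F_\pi=P\cap\{\psi_\pi=0\}$ is
$$F_\pi=\Big\{\sum_jh_j\,\gamma_j^*\otimes u_j:\ h_j\ge1\text{ for all }j\Big\}\cap(V\otimes\mathbb R^2). \tag{7}$$
A cocycle that vanishes on the short edges is constant, up to the sign $\gamma_j^*(e)$, on the cyclic chain of edges crossing $C_j$. So $\psi_\pi=0$ forces the displayed form. The inequalities on edges of colour 1 then read $h_j\ge1$, by Lemma 7.1(a). Conversely, these cocycles lie in $\overline{\mathcal K_\tau}$. Indeed, by Lemma 4.1(a), the two large coordinates of a long edge $e$ have the same signs as those of $\gamma_j^*(e)u_j$. This proves (7).

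A point of $F_\pi$ determines $\pi$, so these faces are disjoint. Since the $\gamma_j$ are disjoint curves, $Q$ vanishes on the linear span of $F_\pi$.

**Lemma 7.2.** *The largest dimension of a face $F_\pi$, over all $P$ and $\pi$, is $d-r$.*

*Proof.* Applying $\lambda_1$ embeds the span of $F_\pi$ in $V\cap\operatorname{span}\{\gamma_j^*\}$. The image of this space in absolute cohomology is isotropic in a symplectic space of dimension $2r$. The kernel of $V\to H^1(X;\mathbb R)$ has dimension $d-2r$. Hence $\dim F_\pi\le d-r$.

By [W15, §8], $\mathcal M$ contains a horizontally periodic surface whose twist space $V\cap\operatorname{span}\{\gamma_j^*\}$ has dimension $d-r$. Apply a matrix that makes this surface generic and of area less than $A_0$, and makes all these cylinders thin, of colour 3, and of height at least $2$.

Every saddle connection of positive slope crosses one of the cylinders, so $\ell\ge1$. All the $u_j$ equal $(1,0)$. The twist space contains the vector of heights, which is positive. So the face (7) has dimension $d-r$. ∎

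### 7.2. The volume near a face

Triangulate $P$ into finitely many generalized simplices, using only its vertices and extreme rays. Such a triangulation comes from triangulating the pointed cone over $P$. Each simplex has the form $\operatorname{conv}(\text{vertices})+\operatorname{cone}(\text{rays})$, with $2d+1$ generators in total.

A linear function that is positive on a polyhedron has a positive minimum there. So, for small $\epsilon$, the sets $U_\pi=P\cap\{\psi_\pi\le\epsilon\}$ are disjoint, and $U_\pi$ meets only simplices that meet $F_\pi$. We also require $\epsilon\le KA_0$. Since generic points are dense in $P$,
$$P\cap\{Q<\epsilon/K\}\subset\bigcup_\pi U_\pi,\qquad Q\ge\psi_\pi/K\ \text{ on }U_\pi. \tag{8}$$

Fix $\pi$ and a simplex $S$ meeting $F_\pi$. Let $p_0,\dots,p_b$ be the vertices and $\eta_1,\dots,\eta_m$ the rays of the face $S\cap F_\pi$. Let $\xi_1,\dots,\xi_N$ be the remaining generators of $S$, so that
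$$N=2d-\dim(S\cap F_\pi).$$
Write the points of $S$ as
$$\omega=(1-s(z))\,p(\beta)+\sum_ly_l\eta_l+\xi(z),\qquad \xi(z)=\sum_az_a\xi_a,\qquad y,z\ge0 .$$
Here $p(\beta)$ ranges over the convex hull of the $p_i$, with barycentric coordinates $\beta$, and $s(z)$ is the sum of those $z_a$ for which $\xi_a$ is a vertex. Lebesgue measure is a constant multiple of $(1-s(z))^b\,d\beta\,dy\,dz$. The function $\psi_\pi$ is a linear form in $z$ with positive coefficients.

Let $B(\omega,\omega')=Q(\omega+\omega')-Q(\omega)-Q(\omega')$. Since $Q$ vanishes on the span of $F_\pi$,
$$Q=L(\beta,z)+q(\beta,z)+\sum_ly_lw_l(z), \tag{9}$$
where
$$L=B(p(\beta),\xi(z)),\qquad q=Q(\xi(z))-s(z)L,\qquad w_l=B(\eta_l,\xi(z)).$$
The functions $L$ and $w_l$ are linear in $z$, and $q$ is quadratic in $z$.

Letting $y_l\to\infty$ in the inequality $Q\geq 0$ shows that $w_l\ge0$. Taking $y=0$ and $z\to0$ in (8) shows that $L\ge\psi_\pi/K$.

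Put $z=\rho\theta$, with $\theta$ in the standard simplex. Then $L(\beta,\theta)$ is bounded away from zero. After decreasing $\epsilon$, we have $s(z)<1$ on $S\cap U_\pi$, and $\rho L+\rho^2q$ is increasing in $\rho$ there.

Now integrate out $y$. For small $A$, the volume of $S\cap U_\pi\cap\{Q\le A\}$ is a positive constant times
$$\iint\left[\int_0^{\rho_0}(1-\rho s)^b\,(A-\rho L-\rho^2q)^m\,\rho^{N-m-1}\,d\rho\right]\frac{d\beta\,d\theta}{\prod_lw_l(\theta)}, \tag{10}$$
where $s,L,q$ are evaluated at $(\beta,\theta)$ and
$$\rho_0=\frac{2A}{L+\sqrt{L^2+4qA}} .$$
This volume is finite. Therefore $N>m$, and $1/\prod_l w_l$ is integrable.

Substitute $\rho=\rho_0\sigma$. The bracket becomes $A^N$ times a function of $A$ that is holomorphic and bounded on a fixed disc about $0$, uniformly in $(\beta,\theta)$, and positive at $A=0$. Hence (10) is $A^N$ times a convergent power series with positive constant term.

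Each nonempty $F_\pi$ meets some simplex in a set of dimension $\dim F_\pi$. By Lemma 7.2, the least value of $N$ is thus $d+r$. Summing over all $P$, $\pi$ and $S$ gives, for small $A$,
$$W(A)=A^{d+r}(b_0+b_1A+\cdots),\qquad b_0>0 .$$
By (1), $E(t)$ is $t^{-r}$ times a convergent series in $1/t$ with positive constant term. Differentiating twice proves (B). ∎

## 8. Failure of analyticity: proof of (C)

Let $\mathcal M$ be a component of a stratum. We show that the series just obtained cannot be continued analytically along all of $(0,1/4]$.

Now $V$ is the whole cohomology group. By (7), $F_\pi$ is an orthant with the single vertex $p_\pi=\sum_j\gamma_j^*\otimes u_j$. So $b=0$ in (10).

Put $a=N-m\ge1$ and $\kappa(\theta)=-q(\theta)/L(\theta)^2$. The substitution $\rho=A\sigma/L$ turns the bracket in (10) into $A^NL^{-a}G(\kappa A)$, where
$$G(x)=\int_0^{\operatorname{Cat}(x)}(1-\sigma+x\sigma^2)^m\sigma^{a-1}\,d\sigma,\qquad \operatorname{Cat}(x)=\frac{2}{1+\sqrt{1-4x}} .$$
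Here $\operatorname{Cat}$ is the generating function of the Catalan numbers. Setting $y=\sigma-x\sigma^2$, that is, $\sigma=y\operatorname{Cat}(xy)$, gives
$$G(x)=\frac1a\int_0^1(1-y)^m\,\frac{\partial}{\partial y}\Big[\big(y\operatorname{Cat}(xy)\big)^a\Big]\,dy .$$

So $G$ is holomorphic on $\mathbb C\setminus[1/4,\infty)$. Its $n$-th Taylor coefficient $g_n$ is that of $\operatorname{Cat}^a$, multiplied by $\frac{a+n}{a}\int_0^1(1-y)^my^{a+n-1}dy$. Hence $g_n>0$ and $g_n^{1/n}\to4$.

For small $A$ we have obtained a finite sum
$$W(A)=\sum_\alpha A^{N_\alpha}\int G_\alpha(\kappa A)\,d\varpi_\alpha(\kappa). \tag{11}$$
Each $\varpi_\alpha$ is a finite positive measure whose support is the compact range of the corresponding continuous function $\kappa(\theta)$. Let $\kappa_*$ be the largest point of these supports.

**Claim.** $\kappa_*\ge1$.

Every component of a stratum contains a surface made of a single cylinder [KZ]. Each boundary saddle connection appears once on each side of the cylinder. So their lengths, as well as the twist and the height, can be chosen freely.

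Fix a small $\delta>0$. Give the cylinder core holonomy $w(-\delta,1)$ and horizontal crossing length $H$, with $w/H$ very small. Make one boundary saddle connection much longer than all the others. Then choose the twist so that, in the developed strip,

- the zeros on the left boundary have $y\in w\big((0,\delta)+\mathbb Z\big)$;
- the zeros on the right boundary have $y\in w\big((-2\delta,-\delta)+\mathbb Z\big)$.

The parameters can be chosen so that the surface is generic.

A saddle connection of positive slope that crosses the cylinder once has $y\ge(1-3\delta)w$ and $x=H-\delta y$. One that crosses more than once has $x+y\ge2H$. Therefore
$$\ell\ge H+(1-4\delta)w .$$

Rescale so that $\ell=1$. The area $Hw$ is then small. So the period vector $\omega$ lies in some $S\cap U_\pi$, with $p_\pi=\gamma^*\otimes(1,0)$. Adding $h\,p_\pi$ to $\omega$ increases the area by $hw$, so $L=B(p_\pi,\omega)=w$ at this point. By (9) and $w_l\ge0$,
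$$q\le Q-L=(H-1)w\le-(1-4\delta)w^2 .$$
Thus $\kappa\ge1-4\delta$ at this point. Letting $\delta\to0$ proves the claim.

Split (11) as $W_++W_-$, according to whether $\kappa>0$ or $\kappa\le0$. The function $W_-$ continues analytically to all of $(0,\infty)$. The function $W_+$ is a power series with nonnegative coefficients and radius of convergence $A_*=1/(4\kappa_*)\le1/4$. By Pringsheim's theorem, $W_+$ is singular at $A_*$.

If $W$ were real analytic at every point of $(0,A_*]$, then $W-W_-$ would continue $W_+$ analytically through $A_*$. Hence $W$ is non-analytic at some point of $(0,1/4]$. By (1), $f$ is non-analytic at some $t\ge4$, and this point is rational by (A). ∎
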